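\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\mathbb A}
\newcommand{\A}{\mathscr A}
\newcommand{\U}{\mathcal U}
\newcommand{\X}{\mathcal X}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\OO}{\mathcal O}
\newcommand{\x}{\mathbf x}
\newcommand{\one}{\mathbf 1}
\newcommand{\m}{\mathfrak m}
\newcommand{\lieh}{\mathfrak h}
\newcommand{\si}{\sigma}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Ker}{\operatorname{Ker}}
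\newcommand{\tG}{\widetilde\Gamma}
\newcommand{\mat}[4]{\left[\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right]}

\title[Modular groups of simple elliptic singularities]{The modular group for the total ancestor potential of an arbitrary simple elliptic singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Milanov and Shen proved that the modular groups of the three Fermat pencils of simple elliptic singularities are $\Gamma(3)$, $\Gamma(4)$ and $\Gamma(6)$. They asked whether the inclusion of kernels that is needed to define these groups holds for other normal forms. We answer the question for every weighted homogeneous family, in terms of the flexes of the elliptic curve at infinity, and we make the answer explicit for all pencils. The inclusion fails for exactly three of the 25 invertible pencils. We also determine all modular symmetries of the total ancestor potential. For every normal form it is a vector-valued quasi-modular form on the whole of $\SL_2(\Z)$, with explicit matrices, and its coefficients generate the ring of quasi-modular forms on the principal congruence subgroup above. The conjecture of Milanov and Shen on special limits follows.
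\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $W(\x)$, $\x=(x_1,x_2,x_3)$, be a weighted homogeneous polynomial with a simple elliptic singularity at the origin. We fix its type, and with it one row of the following table.
\[
\begin{array}{c|c|c|c|c}
\text{type}&\text{weights }(c_1,c_2,c_3)&\text{degree }N&\ell&(a_1,a_2,a_3)\\ \hline
E_6^{(1,1)}&(1,1,1)&3&3&(3,3,3)\\
E_7^{(1,1)}&(1,1,2)&4&2&(4,4,2)\\
E_8^{(1,1)}&(1,2,3)&6&1&(6,3,2)
\end{array}
\]
Let $\U$ be the space of all polynomials of degree $N$ in these weights that have an isolated critical point. For $f\in\U$ the curve $E_f=\{f=0\}\subset\PP^2(c_1,c_2,c_3)$ is smooth of genus one, and $L=\OO(1)$ has degree $\ell$ on it. We call $p\in E_f$ a \emph{flex} if $\OO(\ell p)\cong L$. The set $Z_f$ of flexes is a torsor over $V=(\Z/\ell)^2$. For $\ell=3$ it consists of the inflection points, and for $\ell=2$ of the ramification points of $E_f\to\PP^1$.

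\subsection{Formulation of the main results}
A \emph{family} is a holomorphic map $f:\Sigma\to\U$ from a connected complex manifold. A \emph{pencil} is a family $W+\si\phi$, where $\phi$ has degree $N$ and is non-zero in the Jacobi algebra of $W$. Its base $\Sigma\subset\C$ consists of all $\si$ with $W+\si\phi\in\U$.

The homology $\lieh=H_2(\{f=1\};\C)$ splits as $\lieh_0\oplus\lieh_{\ne0}$, where $\lieh_0\cong H_1(E_f;\C)$ is fixed by the classical monodromy $J$ and $\lieh_{\neq0}$ is the sum of the other eigenspaces. A family has three monodromy representations,
\[
\rho_0:\pi_1(\Sigma)\to\SL_2(\Z),\qquad
\overline\rho_{\ne0}:\pi_1(\Sigma)\to\GL(\lieh_{\ne0})/\langle J\rangle,\qquad
\rho_Z:\pi_1(\Sigma)\to\operatorname{Aut}(Z_f).
\]
Put $\tG(f)=\operatorname{Im}\rho_0$ and $\Gamma(f)=\rho_0(\Ker\overline\rho_{\ne0})$. For the three Fermat pencils, Milanov and Shen \cite{MS} verified by computation that
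\begin{equation}\label{kernels}
\Ker\rho_0\subset\Ker\overline\rho_{\ne0}.
\end{equation}
They deduced that the total ancestor potential is quasi-modular on $\Gamma(f)$, and they found that $\Gamma(f)=\Gamma(N)$. They asked for a conceptual explanation of \eqref{kernels}, and whether it holds for other normal forms.

Our first theorem requires neither \eqref{kernels} nor a particular normal form, and the group in it is optimal.

\begin{theorem}\label{t1}
Let $f$ be any family. Let $(A,B)$ be a symplectic basis of $H_1(E_f;\Z)$ with period ratio $\tau\in\HH$, and take the primitive form attached to $A$. In a suitable flat frame, the total ancestor potential is a function of $\tau$ which does not depend on $f$. Its correlators generate the ring of all quasi-modular forms on $\Gamma(N)$. No larger subgroup of $\SL_2(\mathbb R)$ makes all of them quasi-modular.
\end{theorem}

The group $\Gamma(f)$ does depend on the family.

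\begin{theorem}\label{t2}
For every family, $\Ker\overline\rho_{\ne0}=\Ker\rho_Z\cap\rho_0^{-1}(\Gamma(N))$. Consequently
\[
\Gamma(f)=\Gamma(N)\cap\rho_0(\Ker\rho_Z),
\]
and \eqref{kernels} holds if and only if $\Ker\rho_0\subset\Ker\rho_Z$. In type $E_8^{(1,1)}$ it always holds. In the other two types it fails for $W+\si\phi$, for every $W$ and generic $\phi$.
\end{theorem}

For pencils the criterion can be solved. We say that the flexes have \emph{level $n$} if $\rho_0^{-1}(\Gamma(n))\subset\Ker\rho_Z$. This means that they are defined over the field of $n$-torsion points of the generic curve. Let $k$ be the degree of the period map $\Sigma\to\HH/\tG(f)$.

\begin{theorem}\label{t3}
Let $f$ be a pencil.
\begin{enumerate}
\item[(a)] In type $E_6^{(1,1)}$, \eqref{kernels} holds if and only if the flexes have level $9$.
\item[(b)] In type $E_7^{(1,1)}$ with $k\ge2$, \eqref{kernels} holds if and only if either the flexes have level $8$, or $\pm\tG(f)$ is conjugate to $\Gamma_0(3)$ and the covering of flexes is the pull-back of $u^3(4-3u)=t$. Here $t$ is one of the two coordinates on $X_0(3)$ that vanish at the elliptic point and equal $1$ and $\infty$ at the cusps.
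\item[(c)] In type $E_7^{(1,1)}$ with $k=1$, let $s\in\PP^1$ run over the fibers of Kodaira types $I_0^*,II,II^*,III,III^*$. Let $\delta_s$ be the first power of a simple loop around $s$ with $\rho_0(\delta_s)=-1$. Then \eqref{kernels} holds if and only if all $\rho_Z(\delta_s)$ are one and the same central element of $\operatorname{Im}\rho_Z$.
\end{enumerate}
\end{theorem}

Up to permutations of the variables there are 25 pencils with $W$ invertible and $\phi$ a monomial \cite{MS2}. Their groups $\tG(f)$ are listed in Section \ref{sec:inv}.

\begin{theorem}\label{t4}
Among these 25 pencils, \eqref{kernels} fails exactly for
\[
x_1^2x_2+x_2^2x_3+x_3^2x_1+\si x_1^3,\qquad
x_1^3x_2+x_2^4+x_3^2+\si x_1^4,\qquad
x_1^3x_2+x_2^2x_3+x_3^2+\si x_1^4 .
\]
We have $\Gamma(f)=\tG(f)\cap\Gamma(N)$, except for $x_1^2x_2+x_2^2x_3+x_3^2x_1+\si x_1x_2x_3$, where $\Gamma(f)=\Gamma_1(9)\cap\Gamma(3)$. In ten of the 25 cases $\Gamma(f)\neq\Gamma(N)$.
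\end{theorem}

\subsection{Applications to Gromov--Witten theory}
Let $\X=\PP^1_{a_1,a_2,a_3}$. Its Chen--Ruan cohomology is $H=\C\one\oplus H_\tw\oplus\C P$, with pairing $\eta$ and point class $P$. The twisted part $H_\tw=\bigoplus_{0<\alpha<1}H_\alpha$ has a basis $\Delta_i^r$, $0<r<a_i$, where $\Delta_i^r$ has degree $r/a_i$. We have $\Delta_i\Delta_j=0$ for $i\ne j$ and $a_i\Delta_i^{a_i}=P$. Put $q=e^{2\pi i\tau/N}$, and denote by $\langle\cdots\rangle^*_g$ the anti-holomorphic completions of the ancestor correlators (Section \ref{sec:compl}).

Let $\G$ be the group of all pairs $(\gamma,M)$, with $\gamma=\mat abcd\in\SL_2(\mathbb R)$ and $M$ a graded automorphism of $H$ fixing $\one$ and $P$, such that
\begin{equation}\label{law}
\langle M\xi_1\psi^{k_1},\dots,M\xi_n\psi^{k_n}\rangle^*_g(\gamma\tau)
=(c\tau+d)^w\,\langle \xi_1\psi^{k_1},\dots,\xi_n\psi^{k_n}\rangle^*_g(\tau)
\end{equation}
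for all correlators. The weight is $w=2g-2+\sum w(\xi_i)$, where $w(\one)=0$, $w(P)=2$, and $w=1$ on $H_\tw$.

Let $K$ be the group generated by the permutations of orbifold points of equal order and by the maps
\begin{equation}\label{diag}
\Delta_i^r\mapsto\lambda_i^r\Delta_i^r,\qquad \lambda_i^{a_i}=1,
\end{equation}
with $\lambda_1\lambda_2\lambda_3=1$. Its order is $54$, $16$ or $6$ respectively. Put $\delta_\alpha=\Delta_1^{N\alpha}$, and let $\epsilon_\alpha$ be the sum of all basis vectors of degree $\alpha$. For $\xi\in H_\alpha$ define two complex reflections:
\[
\mathsf T\xi=\xi+(e^{-2\pi i\alpha}-1)\frac{\eta(\xi,\delta_{1-\alpha})}{\eta(\delta_\alpha,\delta_{1-\alpha})}\,\delta_\alpha,
\qquad
\mathsf U\xi=\xi+(e^{-2\pi i\alpha}-1)\frac{\eta(\xi,\epsilon_{1-\alpha})}{\eta(\epsilon_\alpha,\epsilon_{1-\alpha})}\,\epsilon_\alpha .
\]

\begin{theorem}\label{t5}
The projection $(\gamma,M)\mapsto\gamma$ gives an exact sequence
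\[
1\longrightarrow K\longrightarrow\G\longrightarrow\SL_2(\Z)\longrightarrow1 .
\]
The group $\G$ is generated by $K$, $\left(\mat1101,\mathsf T\right)$ and $\left(\mat10{-1}1,\mathsf U\right)$.
\end{theorem}

The \emph{special limits} of an invertible pencil are $\si=0$, $\si=\infty$ and the punctures. The following statement was conjectured in \cite{MS2}, and proved there for $\si=0$ and for the Fermat pencils.

\begin{corollary}\label{c1}
At every special limit of an invertible pencil, for a suitable primitive form and flat frame, the total ancestor potential becomes either the Gromov--Witten potential of $\X$ or a Fan--Jarvis--Ruan--Witten (FJRW) potential. The isomorphism classes of these limits correspond bijectively to the pairs $(\mu,j)$, where $\mu\in\{8,9,10\}$ is the Milnor number and $j\in\{0,1728,\infty\}$ is the limit of the $j$-invariant.
\end{corollary}

\subsection{Earlier work}
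Quasi-modularity goes back to Milanov--Ruan \cite{MR} and Krawitz--Shen \cite{KS}, whose mirror theorem we use. After \cite{MS}, Shen and Zhou \cite{SZ} obtained the group $\Gamma(N)$ from the WDVV equations. So it is known that the correlators of $\X$ lie in the ring of Theorem \ref{t1}, and the equality of rings is close to their explicit formulas. The transformation law in \cite{MS} concerns the monodromy group of the pencil, which is a proper subgroup of $\SL_2(\Z)$ for $N=3,4$.

On the side of monodromy, the closest work is that of Gauss and Hertling \cite[Theorem 3.1, Section 8]{GH}. They describe the automorphism group of the Milnor lattice as a finite extension of $\SL_2(\Z)$, and they show that $\Gamma(N)$ reappears in the largest possible families. Our Proposition \ref{kerM} is a geometric form of their result, and their finite kernel already indicates that \eqref{kernels} cannot hold in all families. What we add is the criterion for a given family, its solution for all pencils, and the exact symmetry group of the potential in all genera.

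Three-point functions were computed by counting orbi-spheres by Hong and Shin \cite{HS}, and their modular behavior appears in the physics literature \cite{LMN,CLN}. The formula for $\mathsf U$ was suggested by the tubular mutations of Lenzing and Meltzer \cite{LM}.

\section{The total ancestor potential in singularity theory}

\subsection{Primitive forms and Givental's formula}\label{sec:pf}
Let $f\in\U$, and divide all degrees by $N$. The Jacobi algebra $H_f$ is the sum of $\C\one$, a line of degree $1$, and a subspace $H_{f,\tw}$ with degrees in $(0,1)$. Choose a weighted homogeneous miniversal deformation $F(\mathbf s,\x)$ with base $\mathcal S$, so that $T_0\mathcal S=H_f$. The marginal parameter has degree $0$ and the others have positive degree. We recall some facts from \cite{S1,MR} and \cite[Section 2]{MS}.

For $A\in H_1(E_f;\C)$, let $\pi_A$ be the period of $d^3\x/dF$ over the tube around $A$. It depends only on the marginal parameter. Where $\pi_A\neq0$, the form $\omega_A=\kappa\,d^3\x/\pi_A$ is primitive for any constant $\kappa\neq0$. It defines a Frobenius structure $(\eta,\bullet)$. The product does not depend on $A$, and $\eta$ is quadratic in $\omega_A$. The integrals $I=(-2\pi z)^{-3/2}\int e^{F/z}\omega_A$ satisfy
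\begin{equation}\label{osc}
z\partial_\xi\partial_{\xi'}I=\partial_{\xi\bullet\xi'}I\quad(\xi,\xi'\text{ flat}),\qquad z\partial_\one I=I .
\end{equation}

For a symplectic integral basis $(A,B)$, the ratio $\tau=\pi_B/\pi_A$ is a flat coordinate, and $\eta(\one,\cdot)$ is a constant multiple of $d\tau$. A change of basis divides both forms by $(c\tau+d)^2$, and $\U$ is connected, so the constant is universal. We fix $\kappa$ by $\eta(\one,\cdot)=\frac{2\pi i}Nd\tau$, and we put $P=\frac N{2\pi i}\partial_\tau$.

At a semisimple point, let $u_i$ be the critical values, $e_i$ the normalized idempotents, and $I_i$ the integrals over the thimbles. Givental's operator $R(z)$ is determined by
\begin{equation}\label{Rmat}
z\partial_\xi I_i\sim e^{u_i/z}\,\eta(\xi,R(z)e_i).
\end{equation}
The total ancestor potential is obtained by acting with $R$ on the topological field theory of $(\eta,\bullet)$ \cite{G}. It extends holomorphically across the caustic \cite{M}. We denote its value at $\mathbf s=0$ by $\A^{f,A}$. The coefficients of its logarithm are the correlators $\langle\xi_1\psi^{k_1},\dots,\xi_n\psi^{k_n}\rangle_g$, where $2g-2+n>0$.

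The construction is natural under weighted homogeneous changes of variables, and it does not depend on $F$. Indeed, two weighted homogeneous miniversal deformations differ by a weighted homogeneous change of variables and parameters. Its Jacobian in $\x$ has degree $0$, so it depends only on the marginal parameter and cancels in $\omega_A$.

\subsection{Flat frames and mirror symmetry}
The map $\phi\mapsto[\phi\,\omega_A/df]$ is an isomorphism $H_{f,\tw}\to\lieh^\vee_{\ne0}$. Along the marginal locus it takes flat vector fields to Gauss--Manin flat sections. To see this, let $\phi$ be flat, twisted and homogeneous. Then $\partial_\tau\bullet\phi=0$ for degree reasons, so $z\partial_\phi I$ is independent of $\tau$ by \eqref{osc}. On the other hand, $z\partial_\phi I$ is a period of $\phi\,\omega_A/df$ times a non-zero function of $z$. From now on we take insertions in $\C\one\oplus\lieh_{\ne0}^\vee\oplus\C P$.

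We use the mirror theorem \cite{KS,MR} (see also \cite{MS2}) in the following form. For one pencil of each type there are a symplectic basis $(A,B)$ near a puncture, and a flat graded isomorphism $H_\tw\cong\lieh_{\ne0}^\vee$, under which $\A^{f,A}$ is the ancestor potential $\A^\X_q$ of $\X$ at $q=e^{2\pi i\tau/N}$.

\subsection{The anti-holomorphic completion}\label{sec:compl}
Put $\nu(\xi)=d\tau(\xi)\one$. This operator is self-adjoint and $\nu^2=0$, so $1+\varepsilon z\nu$ is symplectic. Its action on correlators is a finite sum over stable graphs, with $1-\varepsilon\psi\nu$ on each leg and $\frac{N\varepsilon}{2\pi i}\one\otimes\one$ on each edge \cite[Section 2]{PPZ}. The \emph{completed correlators} $\langle\cdots\rangle_g^*$ are obtained by taking $\varepsilon=-1/(\tau-\bar\tau)$. They are polynomials in $1/(\tau-\bar\tau)$ whose constant terms are the original correlators.

The next lemma is the computation of \cite{MR,MS}. We repeat it because our change of basis need not come from a loop.

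\begin{lemma}\label{change}
Replacing $(B,A)$ by $(aB+bA,cB+dA)$, where $\mat abcd\in\SL_2(\Z)$, multiplies each completed correlator with insertions in $\{\one,P\}\cup\lieh^\vee_{\ne0}$ by $(c\tau+d)^w$.
\end{lemma}

\begin{proof}
Put $\jmath=c\tau+d$, and use primes for the new basis. At a semisimple point we have $\eta'=\jmath^{-2}\eta$, $e_i'=\jmath e_i$ and $I_i'=I_i/\jmath$. By \eqref{osc},
\[
z\partial_\xi I_i'=\jmath^{-1}z\,\partial_{\,\xi-cz\jmath^{-1}\nu\xi}\,I_i .
\]
Hence \eqref{Rmat} gives $R'=(1-cz\jmath^{-1}\nu)R$. Rescaling $\eta$ multiplies the genus $g$ part by $\jmath^{2g-2}$. So the new correlators, as multilinear forms on the tangent space, are $\jmath^{2g-2}$ times the transform of the old ones by $1-cz\jmath^{-1}\nu$. This identity passes to the limit $\mathbf s\to0$. Since
\[
\frac{\nu'}{\tau'-\bar\tau'}=\frac{\nu}{\tau-\bar\tau}-\frac{c\,\nu}{\jmath},
\]
the completed correlators differ only by the factor $\jmath^{2g-2}$. Finally, $P'=\jmath^2P$, and the element of $H_{f,\tw}$ representing a given class in $\lieh^\vee_{\neq0}$ is multiplied by $\jmath$.
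\end{proof}

\section{Modularity and monodromy}

\subsection{Markings}
The classical monodromy is induced by the diagonal map with entries $e^{2\pi ic_r/N}$, which we also call $J$.

\begin{lemma}\label{lift}
Let $f,f'\in\U$. An isomorphism $E_f\to E_{f'}$ that takes flexes to flexes is induced by a graded automorphism $g$ of $\C^3$ with $f'\circ g=f$. This $g$ is unique up to $\langle J\rangle$. Locally in a family it can be chosen holomorphically.
\end{lemma}

\begin{proof}
We have $\C[\x]/(f)=\bigoplus_rH^0(E_f,L^r)$ by \cite{S2}. An isomorphism between the two line bundles gives an isomorphism of these graded rings. It lifts uniquely to $\C[\x]$, because $c_r<N$, and the lift takes $f'$ to a multiple of $f$. Rescaling the isomorphism of line bundles by $t$ rescales this multiple by $t^N$. Every $g$ arises in this way, and the construction works over a base.
\end{proof}

Let $f_{g_2,g_3}$ be the homogenization, with respect to $x_1$, of $x_3^2-4x_2^3+g_2x_2+g_3$. Its point at infinity is a flex. Let $f_\tau$ be the member corresponding to the lattice $\Z+\Z\tau$.

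A \emph{marking} of $f$ is a triple $\m=(p,A,B)$ consisting of a flex and a symplectic basis. The group $\Aff=V\rtimes\SL_2(\Z)$ acts simply transitively on markings: $V$ moves the flex, and $\SL_2(\Z)$ changes the basis as in Lemma \ref{change}. By Lemma \ref{lift}, a marking gives an equivalence of $f$ with $f_\tau$, unique up to $\langle J\rangle$.

We apply this to the pencil of the mirror theorem and continue analytically in $\tau$. The result is a flat trivialization of $\lieh^\vee_{\ne0}(f_\tau)$ over $\HH$ by $H_\tw$, in which the potential is $\A^\X_q$. Therefore every marking of every $f$ gives a graded isomorphism, defined up to $\langle J\rangle$ and flat in families, such that
\begin{equation}\label{universal}
\theta_\m:H_\tw\xrightarrow{\ \sim\ }\lieh^\vee_{\ne0}(f),\qquad \theta_\m^*\A^{f,A}=\A^\X_q .
\end{equation}

For $h\in\Aff$ put
\[
M(h)=\theta_{h\m}^{-1}\theta_\m\in\GL(H_\tw)/\langle J\rangle .
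\]
A priori this depends on the marked polynomial, that is, on $\tau$. By flatness it is locally constant on $\HH$, hence constant. It follows that $M$ is a homomorphism. If $h$ has linear part $\gamma$, then Lemma \ref{change} shows that
\begin{equation}\label{inG}
(\gamma,\widetilde M)\in\G\quad\text{for every representative }\widetilde M\text{ of }M(h).
\end{equation}
If a loop in a family takes $\m$ to $h\m$, its monodromy on $\lieh^\vee_{\ne0}$ modulo $\langle J\rangle$ is
\begin{equation}\label{mono}
\theta_{h\m}\theta_\m^{-1}=\theta_\m M(h)^{-1}\theta_\m^{-1}.
\end{equation}

\subsection{Monodromy at a nodal curve}
The following lemma explains the level $N$.

\begin{lemma}\label{level}
The homomorphism $M$ is trivial on $\Gamma(N)\subset\SL_2(\Z)\subset\Aff$.
\end{lemma}

\begin{proof}
Consider the family $f_{g_2,g_3}$. The fundamental group of its base is the braid group $B_3=\langle s_1,s_2\rangle$. It fixes the flex at infinity, and $s_1,s_2$ map to the generators $\mat1101$ and $\mat10{-1}1$ of $\SL_2(\Z)$.

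Compactify the Milnor fiber to the smooth surface $\overline X=\{f=x_0^N\}\subset\PP^3(1,c_1,c_2,c_3)$. The map $J$ acts on it as a deck transformation that multiplies $x_0$ by a primitive $N$-th root of unity. It is trivial on the boundary curve $E_f$. By the Gysin sequence, $\lieh_{\ne0}$ is the non-invariant part of $H_2(\overline X;\C)$.

The loop $s_r$ goes around a nodal curve, and near the node the surface is $u^2+v^2+x_0^N=t$. The local monodromy is
\[
(u,v,x_0)\mapsto(-u,-v,e^{2\pi i/N}x_0),
\]
which is homotopic to $J^{\pm1}$ because $\operatorname{SO}_2$ is connected. The vanishing cycles span a non-degenerate $J$-invariant subspace of type $A_{N-1}$. So $s_r$ acts as $J^{\pm1}$ on this subspace and trivially on its orthogonal complement. In particular, on an eigenspace of $J$ whose eigenvalue has order $n$, the element $s_r^n$ acts trivially.

For $N=3,4$ the group $\Gamma(N)$ is the normal closure of $\mat1N01$, and we are done. Let $N=6$. For $n=2,3$ the quotient of $B_3$ by the relation $s_1^n=1$ is $\SL_2(\Z/n)$. For $n=6$ the eigenspaces are lines, so $B_3$ acts on them through $\Z/6$, the abelianization of $\SL_2(\Z/6)$. Thus $B_3$ acts on $\lieh_{\neq0}$ through $\SL_2(\Z/6)$.
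\end{proof}

\subsection{Three-point functions}
Write $\X=[E/\mu_N]$, where $E=\C/\OO$ and $\OO=\Z[e^{2\pi i/N}]$, with the first orbifold point at $0$. Then $H_\alpha$ is the space of $\mu_N$-invariant functions on the fixed points of $e^{2\pi i\alpha}$ in $E$. The vector $\delta_\alpha$ is the indicator function of $0$, and $\epsilon_\alpha$ is the constant function $1$. The pairing is $\eta(\xi,\xi')=\frac1N\sum_z\xi(z)\xi'(z)$.

Fix $\alpha_1+\alpha_2+\alpha_3=1$, and put $\zeta_r=e^{2\pi i\alpha_r}$ and $L_r=(1-\zeta_r)^{-1}\OO$. Let $\Lambda$ be the group of positively oriented triangles $(z_1,z_2,z_3)\in L_1\times L_2\times L_3$ with angles $\pi\alpha_r$, modulo translations by $\OO$. Triangles reduced to a point are allowed. The rotations through $2\pi\alpha_r$ about the three vertices have product $1$. Hence any two vertices may be chosen freely in their lattices, and they determine the third. Put $D(z)=2N\operatorname{area}(z_1z_2z_3)/\operatorname{area}(E)$. This is a positive definite quadratic form on the plane $\Lambda\otimes\mathbb R$.

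\begin{lemma}[cf.\ \cite{HS}]\label{theta}
For $\xi_r\in H_{\alpha_r}$,
\[
\langle\xi_1,\xi_2,\xi_3\rangle_0=\frac1N\sum_{z\in\Lambda}\xi_1(z_1)\xi_2(z_2)\xi_3(z_3)\,q^{D(z)} .
\]
\end{lemma}

\begin{proof}
A rational component with at most two special points has a compact simply connected orbifold cover. A map from this cover to $\X$ lifts to $\C$, so it is constant. Hence the domain of a three-pointed stable map of genus $0$ is irreducible.

Put the marked points at $w=0,1,\infty$, and let $\Phi$ be the multi-valued lift of the map to $\C$. The form $d\Phi$ has exponents at least $\alpha_r-1$ at the marked points. It is therefore a constant multiple of $w^{\alpha_1-1}(w-1)^{\alpha_2-1}dw$, and $\Phi$ is a Schwarz--Christoffel map onto a triangle with angles $\pi\alpha_r$. Its monodromy lies in $\OO\rtimes\mu_N$ if and only if $z_r\in L_r$. So the stable maps form the groupoid $[\Lambda/\mu_N]$, and their degree is $D$.

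The pull-back of $T\X$ has degree $0$ and ages with sum $1$. Its push-forward to the coarse curve is $\OO_{\PP^1}(-1)$, so there are no deformations and no obstructions.
\end{proof}

Take $\alpha_1=1/N$ and $\xi_1=\delta_{1/N}$. Then we may put $z_1=0$ and $z_2=\lambda/(1-\zeta_2)$ with $\lambda\in\OO$, and $z_3$ is a unit times $\lambda/(1-\zeta_3)$. One finds
\[
D=|\lambda|^2\ \text{ for }\ \alpha=(\tfrac13,\tfrac13,\tfrac13),\ (\tfrac14,\tfrac14,\tfrac12),\ (\tfrac16,\tfrac13,\tfrac12),
\qquad D=2|\lambda|^2\ \text{ for }\ \alpha=(\tfrac16,\tfrac16,\tfrac23).
\]
For $r=2,3$, the choice $\xi_r=\epsilon_{\alpha_r}$ imposes no condition on $\lambda$, while $\xi_r=\delta_{\alpha_r}$ imposes $(1-\zeta_r)\mid\lambda$. With $\vartheta(q)=\sum_{\lambda\in\OO}q^{|\lambda|^2}$, the three-point functions therefore include the linearly independent series
\begin{equation}\label{list}
\tfrac1N\vartheta(q^n),\qquad n\mid3\ \ (N=3),\qquad n\mid4\ \ (N=4),\qquad n\mid12\ \ (N=6).
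\end{equation}

\subsection{Quasi-modularity}
Let $\M=\bigoplus\M_w$ be the ring of modular forms on $\Gamma(N)$.

\begin{proof}[Proof of Theorem \ref{t1}]
The first assertion is \eqref{universal}. By \eqref{inG} and Lemma \ref{level}, each completed correlator is invariant under $\Gamma(N)$ in weight $w$. By \eqref{inG} again, its expansion at any cusp is a linear combination of expansions of completed correlators at $i\infty$, whose coefficients are power series in $q$. So the correlators lie in the ring $\M[E_2]$ of quasi-modular forms \cite{KZ}.

For $N=3,4,6$ the curve $X(N)$ has genus $0,0,1$, and its Hodge bundle has degree $1,2,6$. Hence $\dim\M_1=2,3,6$, and $\M_1$ generates $\M$. Completion does not change the three-point functions of genus $0$, so the twisted ones lie in $\M_1$. By \eqref{list} they span $\M_1$.

Next consider $\langle\Delta_1,\Delta_1,\Delta_1^{N-1},\Delta_1^{N-1}\rangle_0$, which has weight $2$. Its completion adds $\frac{N\varepsilon}{2\pi i}\cdot\frac2{N^2}$, coming from two of the three graphs with one edge. So this correlator is an element of $\M_2$ plus a non-zero multiple of $E_2$. This proves that the correlators generate $\M[E_2]$.

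Finally, suppose that $\gamma\in\SL_2(\mathbb R)$ fixes every element of $\M_1$, and hence of $\M$. Then it fixes the $j$-function, so $\gamma\in\SL_2(\Z)$. Since $\SL_2(\Z/N)$ acts faithfully on $\M$, we get $\gamma\in\Gamma(N)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t5}]
By \eqref{inG} the image of $\G$ contains $\SL_2(\Z)$. Conversely, let $(\gamma,M)\in\G$. Then $\gamma$ preserves $\M_1$, so it normalizes the pointwise stabilizer $\Gamma(N)$ of $\M_1$. The unipotent elements of $\Gamma(N)$ are the matrices $1+Nn$ with $n$ integral and nilpotent. These $n$ generate the ring of integral $2\times2$ matrices. So $\gamma$ normalizes this ring, and $\gamma\in\SL_2(\Z)$. The correlators $\langle\one,\xi,\xi'\rangle_0$ show that $M$ is an isometry.

Consider a stable map of degree $n$ with insertions $\Delta_i^{r}$ at the $i$-th orbifold point $p_i$. The pull-back of $\OO(p_i)$ has degree $n/a_i$, and this is congruent modulo $1$ to the sum of the ages $r/a_i$. Hence \eqref{diag} acts on the invariants as the substitution $q\mapsto\lambda_1\lambda_2\lambda_3\,q$. This shows that $K\subset\G$ and that $\left(\mat1101,\mathsf T\right)\in\G$.

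We will use twice the following remark on the Chen--Ruan ring:
\begin{itemize}
\item[($*$)] multiplication by $y\in H_{1/N}$ has rank one on $H_{1/N}$ if and only if $y$ is a non-zero multiple of some $\Delta_i$ with $a_i=N$.
\end{itemize}
Suppose that $(1,M)\in\G$. Putting $q=0$, we see that $M$ is a ring automorphism. By ($*$) it permutes the lines $\C\Delta_i$ with $a_i=N$. Each remaining $\Delta_i$ spans the annihilator of $H_{1/N}$ in $H_{1/a_i}$. So $M$ is a permutation followed by a map \eqref{diag}. Since $\langle\Delta_1,\Delta_2,\Delta_3\rangle_0=q+\cdots$, we get $\lambda_1\lambda_2\lambda_3=1$. Thus the kernel is $K$.

It remains to treat $\mathsf U$. Choose $\mathsf S$ with $\left(\mat0{-1}10,\mathsf S\right)\in\G$. For twisted insertions,
\[
\langle\xi_1,\xi_2,\xi_3\rangle_0(it)=(it)^{-1}\langle\mathsf S\xi_1,\mathsf S\xi_2,\mathsf S\xi_3\rangle_0(i/t).
\]
Let $t\to\infty$. The left side tends to $\eta(\xi_1\xi_2,\xi_3)$. By Lemma \ref{theta}, the right side tends to a non-zero constant times the mean of $\prod_r(\mathsf S\xi_r)(z_r)$ over $\Lambda$.

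Put $y_r=\mathsf S^{-1}\epsilon_{r/N}$. Take $\xi_1=y_1$ and $\xi_2\in H_{r/N}$, where $1\le r\le N-2$. The vertices $z_2$ and $z_3$ are independent and uniformly distributed modulo $\OO$. Therefore
\[
\eta(y_1\xi_2,\xi_3)=C_r\,\eta(\xi_2,y_{N-r})\,\eta(\xi_3,y_{r+1}),\qquad C_r\ne0 .
\]
This says that $y_1H_{r/N}=\C y_{r+1}$. By ($*$), after composing $\mathsf S$ with a permutation, $y_1$ is a multiple of $\Delta_1$. Then each $y_r$ is a multiple of $\Delta_1^r$.

So the isometry $\mathsf S$ takes $\C\delta_\alpha$ to $\C\epsilon_\alpha$ for all $\alpha$, and $\mathsf S\mathsf T\mathsf S^{-1}=\mathsf U$. The corresponding conjugate of $\mat1101$ is $\mat10{-1}1$. These two matrices generate $\SL_2(\Z)$.
\end{proof}

\section{The modular groups $\Gamma(f)$}

\subsection{Arbitrary families}

\begin{proposition}[cf.\ \cite{GH}]\label{kerM}
The kernel of $M$ is $\Gamma(N)$.
\end{proposition}

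\begin{proof}
Suppose that $M(v\gamma)=1$, where $v\in V$ and $\gamma\in\SL_2(\Z)$. By \eqref{inG}, $\gamma$ fixes the three-point functions, so $\gamma\in\Gamma(N)$. Then $M(v)=1$ by Lemma \ref{level}.

The translation by $v$ is induced by a symmetry $g$ of $f$, and $M(v)=1$ means that $g$ acts on $\lieh^\vee_{\neq0}$ as a power of $J$. On the classes $[\phi\,d^3\x/df]$ with $\phi\in H^0(E_f,L)$, it acts as $\det(g)\,g^*$. So $g^*$ is a scalar on $H^0(E_f,L)$, and the translation preserves the fibers of $E_f\to\PP^{\ell-1}$. This map is injective on $Z_f$, so $v=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
By \eqref{mono} and Proposition \ref{kerM}, a loop lies in $\Ker\overline\rho_{\ne0}$ if and only if it fixes the flex of a marking and its image under $\rho_0$ lies in $\Gamma(N)$. As $\ell\mid N$, such a loop fixes all flexes. This proves the formulas and the criterion. For $\ell=1$ the representation $\rho_Z$ is trivial.

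The group of graded automorphisms of $\C^3$ is connected. By Lemma \ref{lift}, its product with $\HH$ maps onto the space of marked polynomials. So this space is connected, and $\pi_1(\U)\to\Aff$ is onto. By Zariski's theorem the same is true for a generic line through $W$. For $\ell>1$, a loop mapping to $v\in V\setminus\{0\}$ violates \eqref{kernels}.
\end{proof}

\subsection{The period map of a pencil}
Let $f$ be a pencil. Its $j$-invariant is non-constant, because $\phi$ is non-zero in the Jacobi algebra. It defines a rational elliptic surface, and a base point gives a section.

Let $\overline\Gamma$ be the image of $\tG=\tG(f)$ in $\operatorname{PSL}_2(\Z)$, and let $m$ be its index. Let $X$ be its modular curve and $\varpi:\PP^1\to X$ the period map. Then $X$ has genus $0$. The numbers of elliptic points and cusps therefore satisfy
\begin{equation}\label{genus}
m=3e_2+4e_3+6e_\infty-12 .
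\end{equation}
We need two further facts.
\begin{enumerate}
\item[(A)] The $j$-invariant has degree $mk$, and the Euler numbers of the singular fibers add up to $12$. By Kodaira's table, $12-mk$ is at least the sum of the following contributions. A point with odd ramification index over an elliptic point of order $2$ contributes $3$. A point over an elliptic point of order $3$, with ramification index congruent to $r\in\{0,1,2\}$ modulo $3$, contributes $2r$.
\item[(B)] Let $k\ge2$. It cannot happen that $\varpi$ is branched only over cusps and elliptic points, with all ramification indices over each elliptic point dividing its order. Otherwise $\varpi$ would be the covering attached to a subgroup of index $k$ in $\overline\Gamma$, and this subgroup would contain the monodromy of the pencil.
\end{enumerate}
In Theorem \ref{t3}(a) and (b), the stated conditions imply that $\rho_Z$ factors through $\tG$. So only their necessity needs proof.

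\subsection{Pencils of type $E_6^{(1,1)}$}

\begin{proof}[Proof of Theorem \ref{t3}(a)]
Assume \eqref{kernels}, so that $\tG$ acts on $Z_f$ by affine maps. If $-1\in\tG$, then it has a unique fixed point in $Z_f$. As $-1$ is central, all of $\tG$ fixes this point, and the flexes have level $3$.

Suppose that $-1\notin\tG$, and let $\mathcal E\to X$ be the elliptic modular surface of $\tG$. Its Mordell--Weil group is finite \cite{Sh}. The pencil, with a base point as origin, is the pull-back of $\mathcal E$ under $\varpi$. Hence $\mathcal E$ is a rational surface, and its Tate--Shafarevich group vanishes.

The action of $\tG$ on $Z_f$ defines an $\mathcal E[3]$-torsor $Z_0$ over $\C(X)$, unramified away from the cusps and elliptic points. Let $\beta\in H^1(\C(X),\mathcal E)$ be its class. Then $3\beta=0$. Also $\varpi^*\beta=0$, since the flexes are the solutions of $3p=Q$ for a section $Q$ of the pencil.

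We claim that $\beta=0$. Otherwise $\beta$ is non-zero at some place $x\in X$. The local Weil--Ch\^atelet group of an additive fiber vanishes, and $Z_0$ is unramified at the smooth fibers, so $x$ is a cusp. By restriction and corestriction, all ramification indices of $\varpi$ over $x$ are divisible by $3$. Thus $3\mid k$, and $m\le4$.

Since $-1\notin\tG$, we have $e_2=0$, and the fibers of $\mathcal E$ over the elliptic points have type $IV^*$. Their Euler number is $8$, so $e_3\le1$. Now \eqref{genus} gives $m=4$ and $e_3=1$, whence $k=3$. By (A), $\varpi$ is totally ramified over the elliptic point. It is also totally ramified over $x$, hence unramified elsewhere. This contradicts (B) and proves the claim.

So $Z_0$ is the torsor of solutions of $3p=Q_0$ for a torsion section $Q_0$ of $\mathcal E$. We may assume that the order of $Q_0$ is a power of $3$. This order is at most $3$, since $m\le 12$ and the image of $\Gamma_1(9)$ in $\operatorname{PSL}_2(\Z)$ has index $36$. Therefore the flexes have level $9$.
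\end{proof}

\subsection{Pencils of type $E_7^{(1,1)}$}

\begin{lemma}\label{small}
If $k\ge2$, then $\pm\tG$ is conjugate to one of $\SL_2(\Z)$, its subgroup of index $2$, $\Gamma_0(2)$, $\Gamma(2)$, $\Gamma_0(4)$ and $\Gamma_0(3)$.
\end{lemma}

\begin{proof}
By (A), $m\le6$. By \eqref{genus}, $e_2\equiv m\pmod2$. Suppose that $e_2\ge2$, so that $m\ge3$ and $k\le4$.

If $k=2$, then by (B) at most one elliptic point of order $2$ is a branch point. So (A) gives $6(e_2-1)\le12-2m$. This forces $e_2=2$ and $m=3$, against parity. If $k=3$, then (A) gives $6\le12-3m$, which is false. If $k=4$, then $m=e_2=3$, and by (A) all ramification indices over the three elliptic points are even. By the Riemann--Hurwitz formula they all equal $2$ and there is no other branching, contradicting (B). Hence $e_2\le1$.

If $m\ge5$, then $k=2$. An elliptic point of order $3$ would contribute $4>12-2m$ in (A), so $e_3=0$. Then $m=6$ and $e_2=0$. Up to conjugacy, the subgroups with $m\le4$ and $e_2\le1$, together with the torsion-free subgroups of index $6$ and genus $0$, are those in the statement.
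\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}(b)]
Assume \eqref{kernels}, and regard $\rho_Z$ as a homomorphism on $\tG$. In the first five cases of Lemma \ref{small}, we may assume that $\pm\tG$ contains $\Gamma'=\Gamma_0(4)\cap\Gamma(2)$. On $\tG\cap\Gamma'$ the homomorphism $\rho_Z$ takes values in $V$. It extends to a homomorphism $\Gamma'\to V$, by sending $-1$ to $0$ if $-1\notin\tG$.

The group $\Gamma'$ is the product of $\{\pm1\}$ and a free group of rank $3$. So its largest quotient of exponent $2$ has order $16$, and it is given by the surjection
\[
\mat abcd\mapsto(a\bmod8,\ b/2\bmod2,\ c/4\bmod2).
\]
This surjection is trivial on $\Gamma(8)$. Hence the flexes have level $8$.

Now let $\pm\tG=\Gamma_0(3)$. This group has no non-zero invariant vector in $V$, so $-1$, if present in $\tG$, acts trivially on $Z_f$. Thus $\overline\Gamma$ acts on the four flexes. It is generated by two parabolic elements, of widths $1$ and $3$, whose product has order $3$. They act by odd permutations whose product is a $3$-cycle. The cycle types of such a pair determine it up to conjugacy, so there are three possibilities.

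If both are transpositions, then a flex is fixed and the level is $2$. If both are $4$-cycles, then the action is the restriction of the one given by $\operatorname{PSL}_2(\Z/4)\cong S_4$, and the level is $4$. If there is one of each, then the covering of $X_0(3)$ has ramification types $(3,1)$, $(2,1,1)$, $(4)$, and it is $u^3(4-3u)=t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}(c)]
Since $\varpi$ is an isomorphism, the kernel of $\pi_1(\Sigma)\to\overline\Gamma$ is normally generated by the elements $\lambda_s^{n_s}$. Here $s\in\PP^1\setminus\Sigma$ runs over the points with finite $j$-invariant, $\lambda_s$ is a simple loop around $s$, and $n_s$ is the order of its image in $\overline\Gamma$.

At a fiber with good reduction this element acts trivially on markings, because the flexes are the halves of a section. The same is true for types $IV$ and $IV^*$, where $\lambda_s$ acts on $Z_f$ as a $3$-cycle and $\rho_0(\lambda_s)^3=1$. The remaining generators are the $\delta_s$. They map to elements $(v_s,-1)\in\Aff$, where $v_s=\rho_Z(\delta_s)$.

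So the image in $\Aff$ of the kernel above is the subgroup of $V\times\{\pm1\}$ generated by all $(\gamma v_s,-1)$ with $\gamma\in\tG$. By Theorem \ref{t2}, \eqref{kernels} holds if and only if this subgroup meets $V$ trivially. This happens if and only if all the $\gamma v_s$ coincide.
\end{proof}

\subsection{Invertible polynomials}\label{sec:inv}
Define
\[
G_4=\{\gamma\in\Gamma(2): a\equiv1\ (\mathrm{mod}\ 4)\},\qquad
G_8=\{\gamma\in\Gamma_0(4): a\equiv1+c/2\ (\mathrm{mod}\ 4)\}.
\]
We use seven model pencils. Their monodromy groups are given up to conjugacy.
\[
\begin{array}{c|l|c|c}
&\text{curve}&\tG&j\text{ at }\si=\infty\\ \hline
\mathrm{I}&v^2=u^3+\si u+1&\SL_2(\Z)&1728\\
\mathrm{II}&v^2=u^3+u+\si&\SL_2(\Z)&0\\
\mathrm{III}&v^2=(u+\si)(u^3+1)&\Gamma(2)&0\\
\mathrm{IV}&v^2=(u+\si)(u^2-1)&G_4&\infty\\
\mathrm{V}&v^2=u^3+\si u^2+u&G_8&\infty\\
\mathrm{VI}&u^3+v^3+1+\si uv=0&\Gamma(3)&\infty\\
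\mathrm{VII}&u^3+v^2+v+\si uv=0&\Gamma_0(9)\cap\Gamma_1(3)&\infty
\end{array}
\]
The group of I is computed in \cite{MS}, and those of VI and VII in \cite{B}. The vanishing cycles of II form an $A_2$ configuration. In III the four branch points are rational, their cross-ratio has degree one in $\si$, and the monodromy at $\infty$ is $-1$.

Models IV and V have two finite singular fibers, of type $I_n$ with $n=2$ and $n=1$ respectively. The monodromy at $\infty$ has trace $-2$. If the two vanishing cycles have intersection number $\iota$, then $2-n^2\iota^2=-2$. So the two loops are represented by
\begin{equation}\label{gens}
\mat1201,\ \mat10{-2}1\quad\text{in IV},\qquad\qquad
\mat1101,\ \mat{-1}1{-4}3\quad\text{in V}.
\end{equation}
These pairs generate $G_4$ and $G_8$.

The next table lists the 25 pencils of \cite{MS2}. It records the model to which each Jacobian is isomorphic after rescaling $\si$. To find the model, put one variable equal to $1$ and complete the square. When this gives $v^2=$ a quartic and the model is a cubic, pass to the resolvent cubic. For the entry marked $\ddagger$, observe that both this pencil and VII are birational to $u_1u_2u_3=1$, $u_1+u_2+u_3+\si=0$.
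\[
\begin{array}{c|l|l}
N&W&\phi\text{ and its model}\\ \hline
3&x_1^3+x_2^3+x_3^3&x_1x_2x_3:\mathrm{VI}\\
&x_1^2x_2+x_2^3+x_3^3&x_2^2x_3:\mathrm{I},\quad x_1^2x_3:\mathrm{III}\\
&x_1^2x_2+x_1x_2^2+x_3^3&x_1^2x_3:\mathrm{I},\quad x_1x_2x_3:\mathrm{VII}\\
&x_1^2x_2+x_2^2x_3+x_3^3&x_2^3:\mathrm{II},\quad x_1^2x_3:\mathrm{IV},\quad x_2x_3^2:\mathrm{V}\\
&x_1^2x_2+x_2^2x_3+x_3^2x_1&x_1^3:\mathrm{I}^{\times},\quad x_1x_2x_3:\mathrm{VII}^{\ddagger}\\ \hline
4&x_1^4+x_2^4+x_3^2&x_1^2x_2^2:\mathrm{IV}^{\dagger}\\
&x_1^3x_2+x_2^4+x_3^2&x_1x_2^3:\mathrm{I},\quad x_1^4:\mathrm{I}^{\times}\\
&x_1^2x_3+x_3^2+x_2^4&x_1^2x_2^2:\mathrm{IV}^{\dagger},\quad x_2^2x_3:\mathrm{V}^{\dagger}\\
&x_1^3x_2+x_1x_2^3+x_3^2&x_1^4:\mathrm{II},\quad x_1^2x_2^2:\mathrm{V}\\
&x_1^3x_2+x_2^2x_3+x_3^2&x_1x_2^3:\mathrm{I},\quad x_1^4:\mathrm{I}^{\times},\quad x_1x_2x_3:\mathrm{VII}\\ \hline
6&x_1^6+x_2^3+x_3^2&x_1^4x_2:\mathrm{I}\\
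&x_1^3x_3+x_3^2+x_2^3&x_1^4x_2:\mathrm{I},\quad x_1x_2x_3:\mathrm{VII}\\
&x_1^4x_2+x_2^3+x_3^2&x_1^6:\mathrm{II},\quad x_1^2x_2^2:\mathrm{V}
\end{array}
\]

\begin{proof}[Proof of Theorem \ref{t4}]
\emph{Unmarked entries.} Each of these has a flex defined over $\C(\si)$. For $N=6$ this is automatic. Otherwise it is $(1:-1:0)$ for the Hesse pencil, and $(1:0:0)$ or $(0:1:0)$ for the others. So the flexes have level $\ell$, and Theorem \ref{t2} gives \eqref{kernels} and $\Gamma(f)=\tG\cap\Gamma(N)$.

\emph{Entries marked $\dagger$.} After rescaling, the flexes are the roots of $u^4+\si u^2+1$ or of $(u^2+\si)^2-4$. In both cases the two generating loops act by commuting involutions. Reducing \eqref{gens} modulo $4$, we see that a word which represents an element of $\Gamma(4)$ has even exponent sum in each generator. So the flexes have level $4$, and the conclusion is the same.

\emph{The entry marked $\ddagger$.} Let $p_1,p_2,p_3$ be the coordinate points. The coordinate lines show that $L\sim2p_1+p_3\sim2p_2+p_1\sim2p_3+p_2$. With $p_1$ as origin, $p_3$ has order $3$, and the flexes are the solutions of $3p=p_3$. They have level $9$, so \eqref{kernels} holds. The only points of order $3$ fixed by $\Gamma_0(9)\cap\Gamma_1(3)$ are $\pm(\frac13,0)$. An element of $\Gamma(3)$ therefore fixes the flexes if and only if it fixes $(\frac19,0)$. Thus $\Gamma(f)=\Gamma_1(9)\cap\Gamma(3)$.

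\emph{Entries marked $\times$ with $N=4$.} After rescaling, the flexes are the roots of $u^4+u+\si$. The loops around the three nodal fibers act by transpositions that generate $S_4$. The group $\SL_2(\Z)$ is generated by two conjugates of the monodromy at a nodal fiber. If $\rho_Z$ factored through it, then $S_4$ would be generated by two transpositions, which is false.

\emph{The entry marked $\times$ with $N=3$.} Assume \eqref{kernels}. Since $\tG=\SL_2(\Z)$ contains $-1$, there is a flex defined over $\C(\si)$. It is unique, because $\SL_2(\Z)$ fixes no point of order $3$. The map $\operatorname{diag}(\zeta,\zeta^{-2},\zeta^4)$, with $\zeta=e^{2\pi i/9}$, preserves the pencil and rotates $\si$, so it preserves this section. Its value at $\si=0$ is then a fixed point of the map, that is, a coordinate point. But the coordinate points are not flexes of $x_1^2x_2+x_2^2x_3+x_3^2x_1=0$.

In the three entries marked $\times$, the image of $\pi_1(\Sigma)$ in $\Aff$ meets $V$ in a non-zero $\SL_2(\Z)$-invariant subgroup. So the image is all of $\Aff$, and $\Gamma(f)=\Gamma(N)$. Finally, the tables show that $\Gamma(f)=\Gamma(N)$ exactly for the models I, II, VI, and for IV with $N=4$. This accounts for fifteen entries.
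\end{proof}

\subsection{Special limits}

\begin{proof}[Proof of Corollary \ref{c1}]
The models show that the limit $j_0$ of the $j$-invariant at a special limit is $0$, $1728$ or $\infty$. If $j_0=\infty$, take $A$ to be the vanishing cycle. By \eqref{universal} the potential is $\A^\X_q$, and $q\to0$ at the puncture.

Suppose that $j_0$ is finite. A branch of $\tau(\si)$ then tends to some $\tau_0\in\HH$. Each type contains the models I and II, whose $j$-invariants at $\si=0$ are $0$ and $1728$. So there is an invertible $W'$ of the same type with $j(E_{W'})=j_0$. By Lemma \ref{lift}, $W'$ is equivalent to $f_{\tau_0}$, and the pencil is equivalent to $f_{\tau(\si)}$. Any primitive form and flat frame for $W'$ can thus be transported to the pencil, and the potential of the pencil then tends to that of $W'$. By \cite{MS2}, the latter is an FJRW potential for a suitable primitive form.

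Hence $(\mu,j_0)$ determines the limit, and all nine pairs occur. Conversely, the limit determines its Frobenius algebra. For finite $j_0$ this is the Jacobi algebra of $W'$, which determines $\mu$ and $j_0$ by the Mather--Yau theorem. For $j_0=\infty$ it is the Chen--Ruan ring of $\X$. This ring has three generators and five minimal relations, so it is not a Jacobi algebra.
\end{proof}

\end{document}
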